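\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Best constants in $\dot H^m$ estimates]{Best constants in upper and lower $\dot H^m$ estimates for parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a general class of parabolic equations, algebraic decay of the $L^2$ norm is known to imply upper and lower bounds for all derivatives. We find the optimal form of these bounds. We first prove that, for forces that decay fast enough,
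\[
\limsup_{t\to\infty} t^{\alpha+\frac m2}\|D^m\uu\|_{L^2}\le \frac{(\alpha+m/2)^{\alpha+m/2}}{\alpha^\alpha\,(e\nu)^{m/2}}\,\limsup_{t\to\infty} t^{\alpha}\|\uu\|_{L^2}.
\]
Then, given both the lower and the upper limit of $t^\alpha\|\uu\|_{L^2}$, we determine the best bounds for the lower and upper limits of $t^{\alpha+m/2}\|D^m\uu\|_{L^2}$. Leray solutions of the Navier--Stokes equations attain equality in both results, for all $m$ at once. We also obtain lower bounds of every order from the first two energy identities alone, show that their exponent is optimal, and prove reverse estimates without loss.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Settings}
We study the large time behavior of solutions $\uu$, with any number of components, to
\begin{equation}\label{main}
\uu_t+\GG(\uu)=\nu\Delta\uu+\ff,\qquad x\in\RR^n,\ t>0,
\end{equation}
where $\nu>0$. Guterres, Niche, Perusato and Zingano \cite{GNPZ} showed, under hypotheses covering the Navier--Stokes, MHD and advection-diffusion equations, that bounds for $\|\uu(t)\|_{L^2}$ pass to $\|D^m\uu(t)\|_{L^2}$. Our purpose is to determine exactly how large and how small the derivatives can be.

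We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\RR^n)$. For real $s\ge0$ we set
\[
E_s(t)=\|D^s\uu(t)\|^2=\int_{\RR^n}|\xi|^{2s}|\widehat{\uu}(\xi,t)|^2\,d\xi .
\]
For integer $s$ this is the sum of $\|D_{i_1}\cdots D_{i_s}\uu(t)\|^2$ over all indices. As in \cite{GNPZ}, solutions are assumed to be eventually regular: for some $t_*\ge 0$,
\begin{equation}\label{reg}
\uu,\ \ff,\ \GG(\uu)\in C\big((t_*,\infty),H^j(\RR^n)\big),\qquad\forall\, j\ge0 .
\end{equation}
The condition on $\GG(\uu)$ serves only to justify the energy identities, also used in \cite{GNPZ},
\begin{equation}\label{energy}
E_j'+2\nu E_{j+1}=-2N_j+2\langle D^j\uu,D^j\ff\rangle,\qquad N_j=\langle D^j\uu,D^j\GG(\uu)\rangle,
\end{equation}
for integers $j\ge0$ and $t>t_*$. We fix $\alpha>0$ and define
\[
\ell_s=\liminf_{t\to\infty}\,\nu^{\frac s2}t^{\alpha+\frac s2}\|D^s\uu(t)\|,\qquad
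L_s=\limsup_{t\to\infty}\,\nu^{\frac s2}t^{\alpha+\frac s2}\|D^s\uu(t)\|.
\]
Each result will use some of the following hypotheses, in which $m$ is an integer:
\begin{itemize}
\item for some $C_0>0$ and all large $t$,
\begin{equation}\tag{H1}\label{h1}
\|\uu(t)\|\le C_0t^{-\alpha};
\end{equation}
\item for some function $g_m(t)\to0$ and all large $t$,
\begin{equation}\tag{H2}\label{h2}
|N_j(t)|\le g_m(t)E_{j+1}(t),\qquad 0\le j\le m,
\end{equation}
or only the one-sided condition
\begin{equation}\tag{H2$'$}\label{h2p}
N_j(t)\ge -g_m(t)E_{j+1}(t),\qquad 0\le j\le m;
\end{equation}
\item the force satisfies
\begin{equation}\tag{H3}\label{h3}
\Phi_m:=\max_{0\le j\le m-1}\ \limsup_{t\to\infty}\,\nu^{\frac j2}t^{\alpha+1+\frac j2}\|D^j\ff(t)\|<\infty;
\end{equation}
\item for some $D_0>0$, $\eta\ge\alpha$ and all large $t$,
\begin{equation}\tag{H4}\label{h4}
\|\uu(t)\|\ge D_0t^{-\eta}.
\end{equation}
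\end{itemize}
We call $m$ the order of the hypothesis. Conditions \eqref{h1}, \eqref{h2} and \eqref{h4} are those of \cite{GNPZ}. The assumption made there on the force is $\|D^j\ff(t)\|=O(t^{-\beta-j/2})$ for $j\le m$. It gives \eqref{h3} when $\beta=\alpha+1$, and $\Phi_m=0$ when $\beta>\alpha+1$.

\subsection{Results}
Our first theorem is the upper estimate.

\begin{Theorem}\label{upper}
Assume \eqref{h1}, and assume \eqref{h2p} and \eqref{h3} of order $m\ge1$. Then, for every real $0<s\le m$,
\[
L_s\le K_*(\alpha,s)\,L_0+C\,\Phi_m,\qquad K_*(\alpha,s)=\frac{(\alpha+s/2)^{\alpha+s/2}}{\alpha^\alpha\,e^{s/2}},
\]
where $C=C(\alpha,s,m)$.
\end{Theorem}

The constant $K_*$ is the best possible, see Theorem \ref{optimal}. For the Navier--Stokes equations, the finiteness of $L_m$ goes back to Schonbek and Wiegner \cite{SW}; see also Oliver and Titi \cite{OT}. For \eqref{main} it is Theorem 1.1 in \cite{GNPZ}, which assumes the two-sided condition \eqref{h2}. The best earlier constant that we know of is due to Hagstrom, Lorenz, J. Zingano and P. Zingano \cite{HLZZ}, who proved for Leray solutions that
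\[
L_m\le K(\alpha,m)L_0,\qquad K(\alpha,m)^2=\min_{\delta>0}\ \frac1\delta\prod_{j=0}^m\Big(\alpha+\frac j2+\delta\Big).
\]
Braz e Silva, Guterres, Perusato and Zingano \cite{BGPZ} obtained the same constant for other dissipative systems.

\begin{Remark}
We have $\log K_*(\alpha,m)^2=\int_0^m\log(\alpha+x/2)\,dx$, so concavity gives $K_*^2\le\prod_{j=1}^m(\alpha+\frac j2-\frac14)$. Since $K^2\ge\prod_{j=1}^m(\alpha+\frac j2)$,
\[
\frac{K(\alpha,m)^2}{K_*(\alpha,m)^2}\ge\prod_{j=1}^m\Big(1+\frac1{4\alpha+2j-1}\Big).
\]
Thus $K_*<K$ always, and $K/K_*\to\infty$ as $m\to\infty$. For example, $K(\frac12,1)=1+2^{-1/2}\approx1.71$, while $K_*(\frac12,1)=\sqrt{2/e}\approx0.86$. $\Box$
\end{Remark}

We turn to solutions that also obey a lower bound. The optimal constants are now the extreme values of certain periodic functions. For $a,p>0$ let
\[
W_a(x)=\exp(ax-e^x),\qquad \Theta_{a,p}(x)=p\sum_{k\in\ZZ}W_a(x-kp),\qquad\Theta_{a,0}\equiv\Gamma(a),
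\]
and for $p\ge0$ let
\[
A(a,p)=\min_{\RR}\Theta_{a,p},\qquad B(a,p)=\max_{\RR}\Theta_{a,p}.
\]

\begin{Theorem}[The case $\eta=\alpha$]\label{twosided}
Assume \eqref{h1} and \eqref{h4} with $\eta=\alpha$. Assume also that \eqref{h2} holds and $\Phi_m=0$ for every order $m$. Then there exists $p\ge0$ such that
\begin{equation}\label{period}
\frac{A(2\alpha,p)}{B(2\alpha,p)}=\frac{\ell_0^2}{L_0^2},
\end{equation}
and for any such $p$ and every integer $m\ge1$,
\begin{equation}\label{sharp}
\frac{A(2\alpha+m,p)}{2^mA(2\alpha,p)}\,\ell_0^2\ \le\ \ell_m^2\ \le\ L_m^2\ \le\ \frac{B(2\alpha+m,p)}{2^mB(2\alpha,p)}\,L_0^2 .
\end{equation}
In particular, if $t^\alpha\|\uu(t)\|\to L_0$, then
\[
\lim_{t\to\infty}\nu^mt^{2\alpha+m}\|D^m\uu(t)\|^2=\Pi_mL_0^2,\qquad \Pi_m=\prod_{j=0}^{m-1}\Big(\alpha+\frac j2\Big).
\]
\end{Theorem}

Lower bounds of the form $\ell_m>0$ were proved in \cite{OT} for the Navier--Stokes equations and in \cite{GNPZ} for \eqref{main}. Brandolese, Perusato and Zingano \cite{BPZ} showed that $\ell_0>0$ is generic among unforced Leray solutions satisfying \eqref{h1}, when $\alpha<(n+2)/4$. To our knowledge, optimal constants were not known on either side of \eqref{sharp}.

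If one does not ask for the best constant, much less is needed for a lower bound.

\begin{Theorem}[The case $\eta\ge\alpha$]\label{lower}
Assume \eqref{h1}, \eqref{h4}, and \eqref{h2} of order one. Let $q=\eta/\alpha$ and suppose that
\begin{equation}\label{force}
\|\ff(t)\|=o\big(t^{-\eta-\frac{q+1}2}\big).
\end{equation}
Put $r=(D_0/C_0)^{1/\alpha}$. If $\eta>\alpha$ let $\rho=r/e$, and if $\eta=\alpha$ let $\rho\in(0,1]$ solve $\rho e^{1-\rho}=r$. Then, for every real $s\ge1$,
\[
\liminf_{t\to\infty}\,\nu^{\frac s2}t^{\eta+\frac{sq}2}\|D^s\uu(t)\|\ge(\alpha\rho)^{\frac s2}D_0 .
\]
\end{Theorem}

For $\eta>\alpha$ and $s=m$, this rate is obtained in \cite{GNPZ} from \eqref{h2} of order $m$, bounds for $m$ derivatives of $\ff$, and the restriction $\beta>2\eta-\alpha+(q-1)m+1$. Condition \eqref{force} is weaker, does not depend on $m$, and involves no derivatives. For $\eta=\alpha$ it appears in \cite[Section 2]{BPZ}, where it is combined with bounds for derivatives of $\ff$.

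\begin{Remark}
When $\eta=\alpha$, one cannot replace $o$ by $O$ in \eqref{force}. Indeed, take $\GG=0$, $u=t^{-\alpha-n/2}\psi(x/t)$ with $0\ne\psi\in C_c^\infty$, and $f=u_t-\nu\Delta u$. Then $\|u\|=t^{-\alpha}\|\psi\|$ and $\|f\|=O(t^{-\alpha-1})$, but $\|Du\|=O(t^{-\alpha-1})$. We do not claim that \eqref{force} is optimal for $\eta>\alpha$, nor that the constant in Theorem \ref{lower} is optimal. $\Box$
\end{Remark}

The next theorem goes from a derivative back to the solution.

\begin{Theorem}\label{reverse}
Let $m\ge1$. Assume that $\|\uu(t)\|\to0$, that $L_m<\infty$, and that \eqref{h2} of order $m-1$ and \eqref{h3} of order $m$ hold. Then $L_0<\infty$. If moreover $\Phi_m=0$, then
\[
\ell_m^2\le\Pi_m\ell_0^2\le\Pi_mL_0^2\le L_m^2 .
\]
\end{Theorem}

The reverse estimates in \cite{GNPZ} concern $m=1$, and they lose a factor $t^\eps$ when $\beta=\alpha+1$. Our proof starts from the same integrated energy identity and avoids this loss.

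Finally, the constants in Theorems \ref{upper} and \ref{twosided} and the exponent in Theorem \ref{lower} cannot be improved, even for the Navier--Stokes equations.

\begin{Theorem}\label{optimal}
Consider the unforced Navier--Stokes equations in $\RR^n$. Let $n=2$ and $\alpha>0$, or $n\in\{3,4\}$ and $0<\alpha<(n+2)/4$.
\begin{enumerate}
\item For each $L>0$ there is a Leray solution with $L_0=L$ and $L_s=K_*(\alpha,s)L_0$ for all $s>0$.
\item For each $0<\ell\le L$ there is a Leray solution with $\ell_0=\ell$ and $L_0=L$ for which the first and last inequalities in \eqref{sharp} are equalities for all $m$.
\item If $n=2$ and $\eta>\alpha$, there is a Leray solution satisfying \eqref{h1} and \eqref{h4} such that $\liminf_{t\to\infty}t^{\eta+sq/2}\|D^s\uu(t)\|<\infty$ for all $s\ge0$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
We indicate the origin of the methods. Time-weighted energy estimates are used in \cite{HLZZ} and \cite{GNPZ}, one order at a time. For Theorem \ref{upper} we combine all orders in a single functional, built so that nothing is lost at one chosen frequency. Singling out a frequency of size $t^{-1/2}$ is the idea of Schonbek's Fourier splitting \cite{S85}.

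Theorem \ref{twosided} is reduced, by a rescaling familiar from Tauberian theory, to an inequality for completely monotone functions. That inequality is modelled on the comparison theorem of Kolmogorov \cite{K} and its one-sided version by H\"ormander \cite{H}, with $\Theta_{a,p}$ in place of their extremal splines. Periodizing and counting zeros is a classical way to prove such results; see Cavaretta \cite{C}, and Fang and Li \cite{FL} for convolution classes. Theorem \ref{lower} uses the Dirichlet quotient $E_1/E_0$, a standard tool for lower bounds; see Foias and Saut \cite{FS}. $\Box$
\end{Remark}

Section \ref{proofs} contains the proofs of Theorems \ref{upper}, \ref{twosided}, \ref{lower} and \ref{reverse}. Section \ref{examples} treats the Navier--Stokes equations, including the proof of Theorem \ref{optimal}, and the MHD equations.

\section{Proofs}\label{proofs}

Let $0<\eps\le\frac12$ and put
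\[
R_0=2\|\uu\|\,\|\ff\|,\qquad R_j=\frac1{\eps\nu}\|D^{j-1}\ff\|^2\quad(j\ge1).
\]
For $j\ge1$ we have
\[
2|\langle D^j\uu,D^j\ff\rangle|\le2\|D^{j+1}\uu\|\,\|D^{j-1}\ff\|\le\eps\nu E_{j+1}+R_j .
\]
Since $2g_m\le\eps\nu$ for large times, \eqref{energy} and \eqref{h2p} give, for large times,
\begin{equation}\label{oneside}
E_j'+2(1-\eps)\nu E_{j+1}\le R_j,\qquad0\le j\le m .
\end{equation}
The following lemma extracts from these inequalities the exact smoothing constant of the heat semigroup.

\begin{Lemma}[Smoothing Lemma]\label{smoothing}
Let $m\ge1$ be an integer, $0<s\le m$, $\kappa,h>0$ and $t-h>t_*$. Suppose that $E_j'+2\kappa E_{j+1}\le R_j$ on $[t-h,t]$ for $0\le j\le m$. Then
\[
E_s(t)\le\Big(\frac s{2e\kappa h}\Big)^s\bigg[E_0(t-h)+e^s\sum_{j=0}^m\frac{(2\kappa h)^j}{j!}\int_{t-h}^tR_j(\tau)\,d\tau\bigg].
\]
\end{Lemma}

{\bf Proof of Lemma \ref{smoothing}:} Let $\lambda=s/(2\kappa h)$. For $0\le\sigma\le2\kappa h$ and $z\ge0$, define
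\[
w=1+\frac{\sigma(z-\lambda)}m,\qquad P(\sigma,z)=e^{\lambda\sigma}w^m=\sum_{j=0}^mP_j(\sigma)z^j .
\]
As $\lambda\sigma\le s\le m$, we have $w\ge0$ and
\[
0\le P_j(\sigma)=e^{\lambda\sigma}\binom mj\Big(1-\frac{\lambda\sigma}m\Big)^{m-j}\Big(\frac\sigma m\Big)^j\le e^s\,\frac{(2\kappa h)^j}{j!}.
\]
Moreover,
\begin{equation}\label{key}
\partial_\sigma P-zP=e^{\lambda\sigma}w^{m-1}(z-\lambda)(1-w)=-\frac\sigma m\,e^{\lambda\sigma}w^{m-1}(z-\lambda)^2\le0 .
\end{equation}
For $\tau\in[t-h,t]$ put $\sigma=2\kappa(\tau-t+h)$ and
\[
Q(\tau)=\sum_{j=0}^mP_j(\sigma)E_j(\tau)=\int_{\RR^n}P(\sigma,|\xi|^2)\,|\widehat\uu(\xi,\tau)|^2\,d\xi .
\]
Because $P_j\ge0$, the hypothesis and \eqref{key} yield
\[
Q'\le2\kappa\int_{\RR^n}(\partial_\sigma P-zP)\big|_{z=|\xi|^2}\,|\widehat\uu|^2\,d\xi+\sum_{j=0}^mP_jR_j\le e^s\sum_{j=0}^m\frac{(2\kappa h)^j}{j!}R_j .
\]
At the initial time, $Q(t-h)=E_0(t-h)$. At the final time $\sigma=s/\lambda$, and the weighted arithmetic-geometric mean inequality gives
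\[
w=\Big(1-\frac sm\Big)+\frac sm\,\frac z\lambda\ge\Big(\frac z\lambda\Big)^{s/m}.
\]
Hence $Q(t)\ge(e/\lambda)^sE_s(t)$. Integrating the bound for $Q'$ finishes the proof. $\Box$

\begin{Remark}
No decay rate enters the lemma. If $\ff=0$ and \eqref{h2p} holds, it gives
\[
\|D^s\uu(t)\|\le(1+o(1))\Big(\frac s{2e\nu(t-t')}\Big)^{s/2}\|\uu(t')\|
\]
as $t'\to\infty$, uniformly in $t>t'$. The explicit factor is the norm of $(-\Delta)^{s/2}e^{\nu(t-t')\Delta}$ on $L^2$. $\Box$
\end{Remark}

{\bf Proof of Theorem \ref{upper}:} Write $\Phi=\Phi_m$, and let $C$ denote constants depending only on $\alpha,s,m$. By the definitions of $L_0$ and $\Phi$,
\[
\limsup_{\tau\to\infty}\tau^{2\alpha+1}R_0\le2L_0\Phi,\qquad
\limsup_{\tau\to\infty}\nu^j\tau^{2\alpha+j+1}R_j\le\frac{\Phi^2}\eps\quad(1\le j\le m).
\]
By \eqref{oneside}, for large $t$ we may apply Lemma \ref{smoothing} with $\kappa=(1-\eps)\nu$ and $h=st/(2\alpha+s)$. We multiply the result by $\nu^st^{2\alpha+s}$ and let $t\to\infty$. Since $t-h=2\alpha t/(2\alpha+s)$ and
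\[
\Big(\frac{2\alpha+s}{2e}\Big)^s\Big(\frac{2\alpha+s}{2\alpha}\Big)^{2\alpha}=K_*(\alpha,s)^2,
\]
we obtain
\[
L_s^2\le(1-\eps)^{-s}\Big[K_*^2L_0^2+C\Big(L_0\Phi+\frac{\Phi^2}\eps\Big)\Big].
\]
If $\Phi=0$, let $\eps\to0$. Otherwise take $\eps=\Phi/(2L_0+2\Phi)$. As $(1-\eps)^{-s}\le1+C\eps$ and $\eps L_0\le\Phi$, we get $L_s^2\le K_*^2L_0^2+C(L_0\Phi+\Phi^2)$. After enlarging $C$, this is at most $(K_*L_0+C\Phi)^2$. $\Box$

\medskip
Before proving Theorem \ref{twosided} we record some properties of $W_a$ and $\Theta_{a,p}$. The function $W_a$ and each of its derivatives are $O(e^{-a|x|})$, and
\begin{equation}\label{recursion}
W_{a+1}=aW_a-W_a',\qquad\Theta_{a+1,p}=a\Theta_{a,p}-\Theta_{a,p}'.
\end{equation}
For $p>0$, the Fourier coefficients of the $p$-periodic function $\Theta_{a,p}$ are $\Gamma(a-2\pi ik/p)$, $k\in\ZZ$. None of them vanishes, so $\Theta_{a,p}$ is nonconstant with mean $\Gamma(a)$. Therefore
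\begin{equation}\label{mean}
0<A(a,p)<\Gamma(a)<B(a,p),\qquad p>0 .
\end{equation}
The ratio $A(a,p)/B(a,p)$ is continuous in $p>0$. It tends to $1$ as $p\to0$, by the Riemann sum estimate $|\Theta_{a,p}-\Gamma(a)|\le p\|W_a'\|_{L^1}$. It tends to $0$ as $p\to\infty$, since $B(a,p)\ge p\max W_a$. So \eqref{period} has a solution whenever $0<\ell_0\le L_0<\infty$, and $p=0$ exactly when $\ell_0=L_0$.

\begin{Lemma}[Comparison Lemma]\label{comparison}
Let $a>0$, $p\ge0$, and let $\omega$ be a nonnegative Borel measure on $\RR$. If $A(a,p)\le W_a*\omega\le B(a,p)$ on $\RR$, then
\[
A(a+1,p)\le W_{a+1}*\omega\le B(a+1,p)\quad\text{on }\RR .
\]
\end{Lemma}

{\bf Proof of Lemma \ref{comparison}:} Write $W=W_a$, $\Theta=\Theta_{a,p}$, $A=A(a,p)$, $B=B(a,p)$ and $U=W*\omega$. Since $U\le B$ and $W$ has a positive minimum on $[-1,0]$,
\begin{equation}\label{bounded}
\sup_{x\in\RR}\omega([x,x+1])<\infty .
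\end{equation}
Hence $U$ is smooth, and $W_{a+1}*\omega=aU-U'$ by \eqref{recursion}. If $p=0$, then $U\equiv\Gamma(a)$ and the claim follows. Let $p>0$ and suppose that the claim fails. After translating $\omega$, we have
\begin{equation}\label{violation}
aU(0)-U'(0)\notin[A(a+1,p),B(a+1,p)].
\end{equation}

{\it Step 1: reduction to a periodic measure.} Let $T=Np\ge1$, with $N$ an integer, and let $\chi(y)=\max\{1-|y|/T,0\}$. Then $\sum_{j\in\ZZ}\chi(y-jT)=1$. Let $\omega_T$ be the sum of the translates of $\chi\omega$ by $jT$, $j\in\ZZ$. For $V=W$ or $V=W'$, and with $x_j=x-jT$,
\[
V*\omega_T(x)-\sum_j\chi(x_j)\,(V*\omega)(x_j)=\sum_j\int V(x_j-y)\big(\chi(y)-\chi(x_j)\big)\,d\omega(y).
\]
At most five terms on the right have $|x_j|\le2T$. Each of them is $O(1/T)$, by \eqref{bounded} and the bound $|\chi(y)-\chi(x_j)|\le|x_j-y|/T$. In the other terms $\chi(x_j)=0$, and $|x_j-y|\ge|x_j|/2$ on the support of $\chi$. These terms are $O(e^{-a|x_j|/2})$, and their sum is $O(e^{-aT})$. So the right side is $O(1/T)$, uniformly in $x$. It follows that
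\[
A-O(1/T)\le W*\omega_T\le B+O(1/T),
\]
and that the value and derivative of $W*\omega_T$ at $0$ tend to those of $U$ as $N\to\infty$.

We now replace $\omega$ by $(1-\delta)\omega_T+\delta\,dy$, choosing first $\delta>0$ small and then $N$ large. As $\int W=\Gamma(a)$ lies strictly between $A$ and $B$ by \eqref{mean}, we may assume from now on that \eqref{violation} holds and that
\[
\omega\text{ is $T$-periodic},\qquad\omega\ge\delta\,dy,\qquad A<U<B\ \text{ on }\RR .
\]

{\it Step 2: two extra sign changes in each period.} Let $x^+$ be a maximum point of $\Theta$, and let $x^-\in(x^+,x^++p)$ be a minimum point. The value $U(0)$ is taken by $\Theta$ in each of the intervals $(x^+,x^-)$ and $(x^-,x^++p)$. We translate $\Theta$, together with $x^\pm$, so that $\Theta(0)=U(0)$ and
\begin{itemize}
\item $x^+<0<x^-$, if $aU(0)-U'(0)>B(a+1,p)$;
\item $x^-<0<x^++p$, if $aU(0)-U'(0)<A(a+1,p)$.
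\end{itemize}
The function $H=U-\Theta$ is $T$-periodic, negative on $x^++p\ZZ$, positive on $x^-+p\ZZ$, and zero at $0$. By \eqref{recursion}, $H'(0)<0$ in the first case and $H'(0)>0$ in the second.

Take the $2N+1$ points of $x^\pm+p\ZZ$ in $[x^+,x^++T]$, and add one point close to $0$ on each side of $0$. In both cases we obtain points
\[
y_0<y_1<\dots<y_{2N+2}=y_0+T
\]
at which $H$ is nonzero and alternates in sign. Let $c_0=\min_i|H(y_i)|>0$.

{\it Step 3: counting zeros.} We have $\Theta=W*\omega_0$, where $\omega_0$ has mass $p$ at each point of a translate of $p\ZZ$. For an integer $J\ge1$ and $R>0$, let $I=[y_0-R,\,y_0+JT+R]$ and
\[
H_J=W*\big(\mathbf 1_I\,\omega-\mathbf 1_I\,\omega_0\big).
\]
Both measures are periodic and $W$ decays exponentially. We can therefore fix $R$, independently of $J$, so that $|H_J-H|<c_0$ on $[y_0,y_0+JT]$. By Step 2 and the periodicity of $H$, the function $H_J$ has at least $(2N+2)J$ distinct zeros.

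On the other hand, for $t>0$,
\[
t^{-a}H_J(\log t)=\int_Ie^{-ay}\exp(-te^{-y})\,d\omega(y)-\sum_{i=1}^Mc_ie^{-z_it},
\]
where $c_i,z_i>0$, and $M\le NJ+2R/p+1$ is the number of atoms of $\omega_0$ in $I$. The operator $\prod_{i=1}^M(\frac d{dt}+z_i)^2$ sends this function to
\[
\int_I\prod_{i=1}^M(z_i-e^{-y})^2\,e^{-ay}\exp(-te^{-y})\,d\omega(y),
\]
which is strictly positive because $\omega\ge\delta\,dy$. By Rolle's theorem, each factor $\frac d{dt}+z_i=e^{-z_it}\frac d{dt}e^{z_it}$ lowers the number of distinct zeros in $(0,\infty)$ by at most one. So $H_J$ has at most $2M$ zeros, and
\[
(2N+2)J\le2NJ+4R/p+2 .
\]
This is false for large $J$. $\Box$

\medskip
{\bf Proof of Theorem \ref{twosided}:} The existence of $p$ was shown above. Let $a=2\alpha$ and consider the rescaled energies
\[
e_j^\lambda(t)=(2\nu)^j\lambda^{a+j}E_j(\lambda t),\qquad j=0,1,2,\dots
\]
By Theorem \ref{upper}, each $e_j^\lambda$ stays bounded on compact subsets of $(0,\infty)$ as $\lambda\to\infty$. By the same theorem, \eqref{energy}, \eqref{h2} and $\Phi_{j+1}=0$,
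\[
|E_j'+2\nu E_{j+1}|\le2g_jE_{j+1}+2\|D^j\uu\|\,\|D^j\ff\|=o(t^{-a-j-1}).
\]
Hence $(e_j^\lambda)'+e_{j+1}^\lambda\to0$ locally uniformly.

Take any sequence $\lambda_i\to\infty$. By the Arzel\`a--Ascoli theorem and a diagonal argument, along a subsequence each $e_j^{\lambda_i}$ converges locally uniformly to a function $e_j\ge0$. The limits satisfy
\[
e_j'=-e_{j+1},\qquad\ell_0^2\le t^ae_0(t)\le L_0^2,\qquad t>0 .
\]
Bernstein's theorem \cite[Chapter IV]{Wi} states that a function on $(0,\infty)$ with $(-1)^je_0^{(j)}\ge0$ for all $j\ge0$ is the Laplace transform of a nonnegative measure $\mu$ on $[0,\infty)$. Here $\mu(\{0\})=0$, because $e_0(t)\to0$ as $t\to\infty$. Thus
\[
e_j(t)=\int_{(0,\infty)}z^je^{-tz}\,d\mu(z).
\]
Let $c=L_0^2/B(a,p)=\ell_0^2/A(a,p)$, and let $\omega$ be the image of $c^{-1}z^{-a}d\mu(z)$ under $z\mapsto-\log z$. Then
\[
t^{a+j}e_j(t)=c\,(W_{a+j}*\omega)(\log t).
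\]
For $j=0$ this gives $A(a,p)\le W_a*\omega\le B(a,p)$. Applying Lemma \ref{comparison} $m$ times, we find
\[
cA(a+m,p)\le e_m(1)\le cB(a+m,p).
\]
Now $e_m(1)$ is the limit of $2^m\nu^m\lambda_i^{a+m}E_m(\lambda_i)$ along the subsequence. Since the sequence $(\lambda_i)$ was arbitrary, \eqref{sharp} follows. The last assertion is the case $p=0$, as $2^{-m}\Gamma(2\alpha+m)/\Gamma(2\alpha)=\Pi_m$. $\Box$

\medskip
{\bf Proof of Theorem \ref{lower}:} For large times let $\Lambda=E_1/E_0$ and $\phi=\|\ff\|/\|\uu\|$. By \eqref{h4} and \eqref{force}, $\phi(t)=o(t^{-(q+1)/2})$. Given $0<\eps\le\frac12$, \eqref{energy} and \eqref{h2} with $j=0$ give, for large times,
\begin{equation}\label{log}
-(\log E_0)'\le2(1+\eps)\nu\Lambda+2\phi .
\end{equation}
We combine this with \eqref{oneside} for $j=1$ and with $E_1^2\le E_0E_2$ to get
\begin{equation}\label{quotient}
\Lambda'\le-2(1-\eps)\nu\Lambda^2+\frac{\phi^2}{\eps\nu}+2(1+\eps)\nu\Lambda^2+2\Lambda\phi\le5\eps\nu\Lambda^2+\frac{2\phi^2}{\eps\nu}.
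\end{equation}
Let $\gamma=\liminf_{t\to\infty}\nu t^q\Lambda(t)$. Jensen's inequality gives $E_s\ge\Lambda^sE_0$ for $s\ge1$. By \eqref{h4}, it is therefore enough to prove that $\gamma\ge\alpha\rho$.

We may assume that $\gamma<\infty$. Choose $t_i\to\infty$ with $\nu t_i^q\Lambda(t_i)\to\gamma$. Fix $c>0$ and $\gamma'>\gamma$, and take $\eps$ so small that $\gamma+5\eps c\,\gamma'^2<\gamma'$. By \eqref{quotient}, the functions $y_i(\theta)=\nu t_i^q\Lambda(t_i+\theta t_i^q)$ satisfy
\[
y_i(\theta)\le y_i(0)+5\eps\int_0^\theta y_i^2\,d\theta'+\frac2\eps\,t_i^q\int_{t_i}^\infty\phi^2\,d\tau .
\]
The last term tends to zero. So, for large $i$, there can be no first point of $[0,c]$ at which $y_i=\gamma'$. Hence $y_i<\gamma'$ on $[0,c]$.

The integral of $\phi$ over $[t_i,t_i+ct_i^q]$ also tends to zero. Indeed, $\phi$ is integrable at infinity if $q>1$, and $\phi=o(1/t)$ if $q=1$. Integrating \eqref{log} over this interval, and using \eqref{h1} and \eqref{h4}, we obtain
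\[
2\alpha\log\big(r(t_i^{1-q}+c)\big)\le\log\frac{E_0(t_i)}{E_0(t_i+ct_i^q)}\le2(1+\eps)c\gamma'+o(1).
\]
Let $i\to\infty$, then $\eps\to0$, and then $\gamma'\to\gamma$. For every $c>0$ we find
\[
\gamma\ge\frac\alpha c\log(rc)\quad\text{if }q>1,\qquad\gamma\ge\frac\alpha c\log\big(r(1+c)\big)\quad\text{if }q=1 .
\]
If $q>1$, take $c=e/r$. If $q=1$ and $r<1$, take $c=1/\rho-1$, so that $\log(r(1+c))=1-\rho$. If $q=r=1$, let $c\to0$. In each case $\gamma\ge\alpha\rho$. $\Box$

\medskip
{\bf Proof of Theorem \ref{reverse}:} By interpolation between $E_0$ and $E_m$, we have $E_j(t)\to0$ for $0\le j\le m$. We argue by descending induction. Let $j\le m-1$ and suppose that $L_{j+1}<\infty$. Integrating \eqref{energy} and using \eqref{h2},
\begin{equation}\label{tail}
E_j(t)=2\big(\nu+o(1)\big)\int_t^\infty E_{j+1}\,d\tau-2\int_t^\infty\langle D^j\uu,D^j\ff\rangle\,d\tau .
\end{equation}
Let $X(t)=\sup_{\tau\ge t}\|D^j\uu(\tau)\|$, which is finite. Applying \eqref{tail} at every time after $t$, and using \eqref{h3}, we get for large $t$
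\[
X(t)^2\le Ct^{-2\alpha-j}+Ct^{-\alpha-j/2}X(t).
\]
Hence $X(t)=O(t^{-\alpha-j/2})$, that is, $L_j<\infty$. If $\Phi_m=0$, the last integral in \eqref{tail} is then $o(t^{-2\alpha-j})$, and \eqref{tail} gives
\[
\ell_{j+1}^2\le\Big(\alpha+\frac j2\Big)\ell_j^2\le\Big(\alpha+\frac j2\Big)L_j^2\le L_{j+1}^2 .
\]
Taking $j=m-1,\dots,0$ proves both claims. $\Box$

\section{Examples}\label{examples}

\subsection{Navier--Stokes equations}
Let $2\le n\le4$, $\ff=0$ and $\GG(\uu)=\mathbb P\,\nabla\cdot(\uu\otimes\uu)$, where $\mathbb P$ is the Leray projector. By a Leray solution we mean a divergence-free weak solution satisfying the strong energy inequality. Such solutions exist for all $\uu_0\in L^2_\sigma(\RR^n)$, are eventually regular, and satisfy $\|\uu(t)\|_{H^1}\to0$; see \cite{HLZZ} and the references there.

Leibniz's rule, the embedding $\dot H^{n/4}\subset L^4$ and interpolation give
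\begin{equation}\label{product}
\|D^j(\uu\otimes\uu)\|\le C\sum_{i=0}^j\|D^{i+\frac n4}\uu\|\,\|D^{j-i+\frac n4}\uu\|\le C\|D^{\frac n2-1}\uu\|\,\|D^{j+1}\uu\|.
\end{equation}
In the last step we used that the two orders in each product lie in $[\frac n2-1,j+1]$ and have the same sum as the endpoints. Thus $|N_j|\le C_j\|\uu\|_{H^1}E_{j+1}$. So \eqref{h2} holds for every order, and our results apply.

We shall need the following consequence of Wiegner's theorem \cite{W}, which is restated in \cite[Section 2]{BPZ}. If $0<\alpha<(n+2)/4$ and $\|e^{\nu t\Delta}\uu_0\|=O(t^{-\alpha})$, then every Leray solution with datum $\uu_0$ satisfies
\begin{equation}\label{wiegner}
\|\uu(t)-e^{\nu t\Delta}\uu_0\|=o(t^{-\alpha}).
\end{equation}

{\bf Proof of Theorem \ref{optimal}:} Let $a=2\alpha$. We first reduce the problem to one about Laplace transforms. Let $\mu$ be a finite, nonnegative, absolutely continuous measure on $(0,2]$. Put
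\[
\widehat{\uu}_0(\xi)=i\,(-\xi_2,\xi_1,0,\dots,0)\,\zeta(|\xi|),
\]
and choose $\zeta\ge0$ so that the image of $|\widehat\uu_0|^2d\xi$ under $\xi\mapsto2\nu|\xi|^2$ is $\mu$. Then $\uu_0$ is a real field in $L^2_\sigma$, and $\vv=e^{\nu t\Delta}\uu_0$ satisfies
\[
(2\nu)^s\|D^s\vv(t)\|^2=V_s(t):=\int z^se^{-tz}\,d\mu(z).
\]
In all the examples below, $V_0(t)=O(t^{-a})$.

If $n=2$, then $\vv=(-x_2,x_1)\,\psi(|x|,t)$ for some $\psi$, and $\vv\cdot\nabla\vv=-x\,\psi^2$ is a gradient. So $\uu=\vv$ is a Leray solution; these are the classical flows with radial vorticity. If $n=3,4$, let $\uu$ be a Leray solution with datum $\uu_0$. By \eqref{wiegner}, both $\uu$ and $\vv$ satisfy \eqref{h1}. Theorem \ref{upper} then gives, for an integer $m>s$,
\[
\|D^s(\uu-\vv)\|\le\|\uu-\vv\|^{1-\frac sm}\|D^m(\uu-\vv)\|^{\frac sm}=o(t^{-\alpha-\frac s2}).
\]
In every case, therefore, $2^s\ell_s^2$ and $2^sL_s^2$ are the lower and upper limits of $t^{a+s}V_s(t)$. Multiplying $\mu$ by a constant adjusts the value of $L_0$.

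Next, let $1\ge z_1>z_2>\dots>0$ with $\sum z_k^a<\infty$. Let $\mu$ be obtained by spreading the mass $z_k^a$ uniformly over $[z_k,(1+\frac1k)z_k]$, for each $k$, and put
\[
S_s(t)=\sum_{k\ge1}z_k^{a+s}e^{-tz_k},\qquad\text{so that}\qquad t^{a+s}S_s(t)=\sum_{k\ge1}W_{a+s}(\log t+\log z_k).
\]
Given $\delta>0$, the terms with $k<1/\delta$ decay exponentially. Hence, for some $c>0$,
\[
S_s((1+\delta)t)-O(e^{-ct})\le V_s(t)\le(1+\delta)^sS_s(t)+O(e^{-ct}).
\]
So $t^\gamma V_s(t)$ and $t^\gamma S_s(t)$ have the same lower and upper limits, for every $\gamma>0$.

(1) Take any such sequence with $z_{k+1}/z_k\to0$. The gaps between the numbers $\log z_k$ tend to infinity and $W_{a+s}$ decays exponentially. Therefore
\[
2^sL_s^2=\max W_{a+s}=\Big(\frac{a+s}e\Big)^{a+s},\qquad s\ge0,
\]
which gives $L_s=K_*(\alpha,s)L_0$.

(2) Choose $p$ with $A(a,p)/B(a,p)=\ell^2/L^2$. If $p>0$, take $z_k=e^{-kp}$. Then
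\[
t^{a+s}S_s(t)=p^{-1}\Theta_{a+s,p}(\log t)+o(1),
\]
so $2^s\ell_s^2=A(a+s,p)/p$ and $2^sL_s^2=B(a+s,p)/p$ for all $s\ge0$. If $p=0$, take instead $d\mu=z^{a-1}dz$ on $(0,1)$, for which $t^{a+s}V_s(t)\to\Gamma(a+s)$. After normalizing $\mu$, we have $\ell_0=\ell$, $L_0=L$ and equality at both ends of \eqref{sharp}.

(3) Choose $z_1\in(0,1)$ with $a(q-1)\log(1/z_1)\ge1$, and define
\[
t_k=\frac{a(q-1)}{z_k}\log\frac1{z_k},\qquad z_{k+1}=t_k^{-q}.
\]
Then $t_k\ge1/z_k$ and $z_{k+1}\le z_k^q$. Thus $t_k$ increases to infinity, and \eqref{h1} holds by part (1). On $[t_{k-1},t_k]$ we use
\[
t^{aq}S_0(t)\ge t^{aq}z_k^ae^{-tz_k}.
\]
The right side is log-concave in $t$, so its minimum is attained at an endpoint. At $t_{k-1}$ it equals $\exp(-t_{k-1}^{1-q})\ge e^{-1}$, and at $t_k$ it equals $(t_kz_k)^{aq}\ge1$. Since $aq=2\eta$, \eqref{h4} holds.

Now fix $s\ge0$ and $M>1+s/a$, and consider $S_s(Mt_k)$ for large $k$. The terms of index greater than $k$ add up to $O(z_{k+1}^{a+s})=O(t_k^{-q(a+s)})$. Since $t_kz_k\to\infty$, the function $z^{a+s}e^{-Mt_kz}$ is decreasing for $z\ge z_k$. So the first $k$ terms add up to at most
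\[
k\,z_k^{a+s}e^{-Mt_kz_k}=k\,z_k^{\,a+s+Ma(q-1)}.
\]
The exponent is larger than $q(a+s)$, while $k$ and $t_kz_k$ are $O(\log(1/z_k))$. This contribution is therefore $o(t_k^{-q(a+s)})$. As $q(a+s)=2\eta+sq$, we conclude that $\liminf_{t\to\infty} t^{2\eta+sq}S_s(t)<\infty$. $\Box$

\subsection{Incompressible MHD equations}
Let $2\le n\le4$, and let $\ww=(\uu,\bb)$ be an eventually regular Leray solution of
\begin{align*}
\uu_t+\mathbb P(\uu\cdot\nabla\uu-\bb\cdot\nabla\bb)&=\nu_1\Delta\uu,&\nabla\cdot\uu&=0,\\
\bb_t+\uu\cdot\nabla\bb-\bb\cdot\nabla\uu&=\nu_2\Delta\bb,&\nabla\cdot\bb&=0,
\end{align*}
with $\|\ww(t)\|=O(t^{-\alpha})$. Put $\nu=\min\{\nu_1,\nu_2\}$ and include the terms $-(\nu_1-\nu)\Delta\uu$ and $-(\nu_2-\nu)\Delta\bb$ in $\GG$. Their contribution to $N_j$ need not be small, but it is nonnegative. Hence \eqref{product}, applied to $\ww$, gives
\[
N_j\ge-C_j\|\ww\|_{H^1}E_{j+1}.
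\]
By \eqref{energy} for $j=0,1$, the norm $\|\ww\|_{H^1}$ is nonincreasing once it is small enough. Its lower limit is zero, because $\|\ww(t)\|\to0$ and $\int_0^\infty\|D\ww\|^2dt<\infty$. So it tends to zero, \eqref{h2p} holds for every order, and Theorem \ref{upper} applies to $\ww$.

Following \cite{GNPZ}, we may now regard each equation as a heat equation whose force $\ff$ consists of the quadratic terms. By \eqref{product},
\[
\|D^j\ff\|\le C\|D^{\frac n2-1}\ww\|\,\|D^{j+2}\ww\|=O\big(t^{-2\alpha-\frac{n+2}4-\frac j2}\big),
\]
so $\Phi_m=0$ for all $m$. Theorem \ref{upper} thus applies separately to $\uu$, to $\bb$ and to each of their components, with the corresponding diffusion coefficient. For instance,
\[
\limsup_{t\to\infty}t^{\alpha+\frac s2}\|D^sb_i(t)\|\le K_*(\alpha,s)\,\nu_2^{-\frac s2}\,\limsup_{t\to\infty}t^\alpha\|b_i(t)\|,\qquad s>0 .
\]
Likewise, \eqref{sharp} holds for each of these fields or components that satisfies \eqref{h4} with $\eta=\alpha$.

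\end{document}
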